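# Global quantum states from local entropy scaling, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether local density matrices come from one global state is the main obstacle to describing many-body systems by their marginals. Kim proposed the entropy scaling law as a sufficient condition that can be checked locally. He proved existence in two dimensions, and conjectured that the global state inherits the law on all disk-like regions. We settle this conjecture: it is true when the disk identities hold inside every $3\times3$ window, and false when only Kim's three entropy equations are assumed. We then prove existence in every dimension, without translation invariance and from windows of side three, and compute the maximum entropy. If the law holds only up to $\varepsilon$, the marginals are within $O(\varepsilon^{1/(2d+2)})$ of those of a global state, whatever the number of sites and their Hilbert space dimensions. This gives variational upper bounds on the free energy.

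## 1. Introduction

Let $d$ be a positive integer, place a finite-dimensional quantum system at each site of $\mathbb Z^d$, and write $S(A)$ for the von Neumann entropy of a region $A$. Following Kitaev–Preskill [10] and Levin–Wen [12], planar states with a finite correlation length are expected to obey the *entropy scaling law*
$$S(A)=\alpha_0|A|+\alpha_1|\partial A|-\gamma \tag{1}$$
on disk-like regions, after coarse-graining and up to small corrections. The terms of (1) cancel in the conditional mutual information, so that
$$I(X:Z|Y):=S(XY)+S(YZ)-S(Y)-S(XYZ)=0 \tag{2}$$
when $X,Y,Z$ are disjoint, $X,Y,Z,XY,YZ,XYZ$ are disk-like, and $X$ is not adjacent to $Z$. We call these equations the *disk identities*.

The *quantum marginal problem* asks whether states given on small overlapping regions are the marginals of one global state. It is QMA-complete in general [2, 14]. Kim [8, Section 1] conjectured that locally consistent marginals obeying the identities internally correspond to a global state obeying them everywhere. The conjecture displayed in [8, Section 2] specifies the conclusion as (2) for the maximum-entropy state, and assumes only three local entropy equations.

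Several cases are known. Pickard [15] constructed classical planar fields from conditional independence inside a square. Kato, Furrer and Murao [5] showed how to merge quantum Markov chains, and completions with a prescribed Markov structure are studied in [11]. In dimensions one and two, Kim [7] proved approximate consistency, with an error proportional to the volume and without an entropy formula. He then proved exact planar existence and computed the maximum entropy of rectangles, first under translation invariance [8] and later without it [9]. These theorems do not give the identities on general disks, nor do they cover lattices of dimension three or more. An approximate version of the entropy formula is also missing from [9].

We decompose the entropy into local terms by Möbius inversion, and show that this decomposition survives each step of a construction by recovery channels. Three results follow.

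1. In the plane, the disk identities inside $3\times3$ windows imply the disk identities at all scales (Theorem 1). Kim's three equations alone do not (Proposition 3).
2. In every dimension, marginals on windows of side three that obey the scaling law extend to a global state with explicit entropy (Theorem 2). Two scalar equations per window suffice (Proposition 2).
3. In every dimension, the approximate law gives approximate consistency, with an error independent of the volume, together with an entropy bound (Theorem 3).

Section 2 collects the notation and tools. Sections 3, 4 and 5 prove the three theorems. Section 6 gives the counterexample, and Section 7 lists what remains open.

## 2. Framework and preliminaries

Logarithms are natural, $\|\cdot\|$ is the trace norm, and $\sigma\approx_\eta\sigma'$ means $\|\sigma-\sigma'\|\le\eta$. Intervals consist of integers, and distances are $\ell_\infty$ distances unless stated otherwise. Juxtaposition of regions denotes disjoint union, and the empty region is the trivial system. A channel acts as the identity on all systems not mentioned. Channels contract the trace distance, and they commute when they involve disjoint systems.

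### 2.1. Local marginals

A *box* is a product of finite intervals, whose cardinalities are its *sides*. Let $\Lambda$ be a box or $\mathbb Z^d$. A *$w$-window* is a box in $\Lambda$ with all sides at most $w$. A *cell* is a nonempty $2$-window, and its dimension is the number of its sides equal to $2$.

Throughout, $\rho=(\rho_W)$ is a *consistent* family of states on the $w$-windows: $\rho_{W'}$ is the marginal of $\rho_W$ whenever $W'\subseteq W$. Hence $\rho_A$ is defined for each subset $A$ of a window. A state on a region *agrees with $\rho$* if it has the marginal $\rho_A$ on every such $A$ in that region. A state on $\mathbb Z^d$ means a consistent family of states on all finite regions.

### 2.2. Entropy and recovery channels

Entropy is strictly concave, and $I(X:Z|Y)\ge0$ by strong subadditivity [13]. Channels acting on $X$ or on $Z$ do not increase $I(X:Z|Y)$, which is called data processing. The Fannes–Audenaert inequality [1] implies that, in Hilbert space dimension $N$,
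$$\|\sigma-\sigma'\|\le 2t\le 2\quad\Longrightarrow\quad |S(\sigma)-S(\sigma')|\le t\log(eN/t). \tag{3}$$

**Lemma 1** (Sutter, Fawzi and Renner [20]). *For each state $\sigma_{XY}$ there is a recovery channel $\mathcal R:Y\to XY$ such that every extension $\sigma_{XYZ}$ satisfies*
$$\|\mathcal R\sigma_{YZ}-\sigma_{XYZ}\|\le2\sqrt{I(X:Z|Y)}.$$

This is their bound $-2\log(\text{fidelity})\le I(X:Z|Y)$, combined with the Fuchs–van de Graaf inequality. The channel does not depend on the extension.

### 2.3. Local functionals

A *local functional* is a function $F(A)=\sum_{T\subseteq A}h(T)$ of finite regions, where $T$ ranges over the nonempty subsets of cells and $h$ is arbitrary. If $X,Y,Z$ are disjoint and $\operatorname{dist}(X,Z)\ge2$, then no $T$ meets both $X$ and $Z$, so
$$F(XY)+F(YZ)-F(Y)-F(XYZ)=0. \tag{4}$$
The volume, the number of outgoing edges and the Euler characteristic $\sum_{\text{cells }Q\subseteq A}(-1)^{\dim Q}$ are local functionals. Thus (1) is of this form, even with added corner terms and position-dependent coefficients.

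With $Q,Q'$ ranging over cells, define the *Kikuchi entropy* [6] by
$$\mathsf K(A)=\sum_{Q\subseteq A}g(Q),\qquad g(Q)=\sum_{Q'\subseteq Q}(-1)^{\dim Q-\dim Q'}S(\rho_{Q'}).$$
Möbius inversion gives $\mathsf K(Q)=S(\rho_Q)$ for every cell. Any local functional with these values on cells equals $\mathsf K$ on all boxes, as one sees by grouping the terms $h(T)$ according to the smallest cell containing $T$.

For $d=2$, *Kim's three equations* state that $S(\rho_A)=\mathsf K(A)$ when $A$ is a $3\times3$ box, or a $2\times2$ box with its least corner removed, or one with its greatest corner removed.

### 2.4. Quantum Markov chains

A state on $X_1\cdots X_n$ is a *Markov chain* if $I(X_{<i}:X_{>i}|X_i)=0$ for $1<i<n$. For any state and any $i$, strong subadditivity gives
$$S(X_1\cdots X_n)\le S(X_{\le i})+S(X_{\ge i})-S(X_i)\le S(X_1)+\sum_{k<n}\big[S(X_kX_{k+1})-S(X_k)\big]. \tag{5}$$
The outer terms are equal exactly for Markov chains. By strict concavity, a Markov chain is therefore determined by its marginals on consecutive pairs. The first part of the next lemma is the merging lemma of [5].

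**Lemma 2.**

1. *Consistent states on the triples $X_{i-1}X_iX_{i+1}$, each with $I(X_{i-1}:X_{i+1}|X_i)=0$, are the marginals of a Markov chain.*
2. *In a Markov chain, discard part of $X_k$ and keep the subsystem $Y$. If $k\in\{1,n\}$ or $I(X_{k-1}:X_{k+1}|Y)=0$, the result is a Markov chain.*

*Proof.* For the first part, suppose the chain $\sigma$ on $X_1\cdots X_k$ is built. Let $\omega$ be the given state on $X_{k-1}X_kX_{k+1}$, and $\mu$ their common marginal on $X_{k-1}X_k$. Lemma 1 gives channels $\mathcal L:X_{k-1}\to X_{<k}$ and $\mathcal R:X_k\to X_kX_{k+1}$ with $\sigma=\mathcal L\mu$ and $\omega=\mathcal R\mu$. The state $\mathcal R\sigma=\mathcal L\omega$ extends both $\sigma$ and $\omega$. It has $I(X_{<k}:X_{k+1}|X_k)=0$ by data processing, so it attains equality in (5).

For the second part, the conditions at $i\ne k$ follow from data processing. If $1<k<n$, Lemma 1 recovers the chain from its marginal on $X_{k-1}X_kX_{k+1}$ by channels $X_{k-1}\to X_{<k}$ and $X_{k+1}\to X_{>k}$. Hence $I(X_{<k}:X_{>k}|Y)\le I(X_{k-1}:X_{k+1}|Y)=0$. ∎

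## 3. Kim's conjecture in the plane

As in [8], we work on the triangular lattice: two sites of $\mathbb Z^2$ are adjacent when their difference is $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. A *disk* is a nonempty finite connected set with connected complement. Equivalently, the union of its hexagonal tiles is a topological disk.

### 3.1. Removable sites

Let $U$ be a disk, and let $d_U$ be the graph distance inside $U$. A site $x\in U$ is a *boundary site* if it has a neighbour outside $U$. It is *removable* if its neighbours in $U$ form a nonempty proper arc $Y$ of the hexagon around $x$. In that case $Y$, $xY$ and $U\setminus x$ are disks.

Every nonempty finite set has at least six outside neighbours, three beyond each of its lexicographic extremes. The following lemma is a version of a standard fact of digital topology [17].

**Lemma 3.** *Let $A\subsetneq U$ be disks. Then $U\setminus A$ contains a boundary site of $U$, and any such site at maximal $d_U$-distance from $A$ is removable.*

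*Proof.* The complement of $A$ contains a path from $U\setminus A$ to the outside of $U$, which gives a boundary site. Let $x$ be a farthest one, and suppose it is not removable.

Its neighbours in $U$ then form at least two arcs. These lie in different components of $U\setminus x$. Otherwise, by the Jordan curve theorem, a cycle in $U$ through $x$ would separate two sites outside $U$. Take a component $C$ that misses $A$. All its sites are farther from $A$ than $x$ is. It has an outside neighbour other than $x$, and that neighbour is not in $U$. So $C$ contains a boundary site, a contradiction. ∎

Consequently, every disk contained in $U$ is reached by deleting removable sites one at a time.

Moreover, if $|U|\ge2$, two boundary sites at maximal $d_U$-distance are both removable. Their distance is at least the range of each of the functions $x_1$, $x_2$ and $x_1-x_2$ on $U$. Indeed, these functions change by at most one along an edge and attain their extremes at boundary sites. The distance is therefore at least $2$ if $U$ is not a clique, and at least $3$ if $U$ lies in no $3$-window.

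### 3.2. Internal disk identities

**Assumption 1** (Internal disk identities). The family $\rho$ is given on the $3$-windows of $\mathbb Z^2$, and each $\rho_W$ obeys all disk identities inside $W$.

Define
$$F_\triangle(A)=\sum_{\text{cliques }T\subseteq A}\ \sum_{T'\subseteq T}(-1)^{|T\setminus T'|}S(\rho_{T'}).$$
This functional satisfies (4) whenever $X$ is not adjacent to $Z$.

**Proposition 1.** *Under Assumption 1, $S(\rho_U)=F_\triangle(U)$ for every disk $U$ in a $3$-window.*

*Proof.* We use induction on $|U|$. For a clique, the claim is Möbius inversion. Otherwise there is a removable site $x$, with arc $Y$, such that $U\setminus xY$ is nonempty. Let $C$ be a component of $U\setminus xY$, and put $B=U\setminus xC$.

Every component of $U\setminus xY$ is adjacent to $Y$, so $B$ and $xB$ are connected. The neighbours of $C$ in $U\setminus C$ belong to $Y$, and $|Y|\le5$. Hence $C$, like $x$, has a neighbour outside $U$. It follows that $B$, $xB$ and $C$ have connected complements, so they are disks.

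The disk identity for $(x,B,C)$ reads $S(U)=S(xB)+S(BC)-S(B)$. The three disks on the right are smaller than $U$, and $F_\triangle$ satisfies the same identity. ∎

### 3.3. Proof of the planar result

**Theorem 1** (Disk identities at all scales). *Under Assumption 1, there is a state $\tau$ on $\mathbb Z^2$ that agrees with $\rho$ and has the following properties for every disk $U$.*

1. *$S(\tau_U)=F_\triangle(U)$.*
2. *$\tau_U$ is the unique state of maximum entropy among the states on $U$ that agree with $\rho$.*

*In particular, $\tau$ obeys every disk identity.*

Deforming regions by local recovery channels is a technique of [7, 19]. The point of the proof below is that two distant removable sites give two descriptions of one state, and no third site can interfere with both.

*Proof.* **Statement.** By induction on $|U|$, we construct states $\tau_U$ on all disks such that $S(\tau_U)=F_\triangle(U)$ and $\tau_U$ has marginal $\tau_A$ on every disk $A\subseteq U$.

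**Base case.** If $U$ lies in a $3$-window, take $\tau_U=\rho_U$ and apply Proposition 1.

**Induction.** Otherwise, choose removable sites $x,y$ with $d_U(x,y)\ge3$, and let $Y_x,Y_y$ be their arcs. The sets $xY_x$ and $yY_y$ are disjoint, and each lies in a $3$-window. Let $\mathcal R_x:Y_x\to xY_x$ and $\mathcal R_y:Y_y\to yY_y$ be the recovery channels of $\rho$. They commute.

If $U'\subsetneq U$ is a disk containing $xY_x$, then $x$ is removable in $U'$. The induction hypothesis and (4) give $I(x:U'\setminus xY_x\,|\,Y_x)=0$ in $\tau_{U'}$. Thus
$$\tau_{U'}=\mathcal R_x\tau_{U'\setminus x}, \tag{6}$$
and likewise for $y$. We may therefore define
$$\tau_U:=\mathcal R_x\tau_{U\setminus x}=\mathcal R_x\mathcal R_y\tau_{U\setminus\{x,y\}}=\mathcal R_y\tau_{U\setminus y}.$$

Let $z$ be any removable site of $U$. It lies outside $xY_x$ or outside $yY_y$, and by symmetry we assume the former. By (6) with $U'=U\setminus z$,
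$$\operatorname{tr}_z\tau_U=\mathcal R_x\operatorname{tr}_z\tau_{U\setminus x}=\mathcal R_x\tau_{U\setminus\{x,z\}}=\tau_{U\setminus z}.$$
By Lemma 3, the marginals on all smaller disks are then correct.

Put $Z=U\setminus xY_x$. Since $\mathcal R_x$ recovers $\tau_U$ from its own marginal, data processing gives $I(xY_x:Z)\le I(Y_x:Z)$, that is, $I(x:Z|Y_x)=0$. Together with (4), this yields $S(\tau_U)=F_\triangle(U)$ and completes the induction.

Boxes are disks, so these states define a state on $\mathbb Z^2$. Finally, suppose that $\omega$ is a state on $U$ that agrees with $\rho$, and that $x$ is removable with arc $Y$. Then
$$S(\omega_U)-S(\omega_{U\setminus x})\le S(\rho_{xY})-S(\rho_Y)=F_\triangle(U)-F_\triangle(U\setminus x).$$
Induction gives $S(\omega_U)\le F_\triangle(U)$, and strict concavity gives uniqueness. ∎

## 4. Extension in arbitrary dimension

### 4.1. The scaling law on diagrams

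Order $\mathbb Z^d$ coordinatewise. A *lower diagram* is a downward closed subset of a box, and an *upper diagram* is an upward closed one. These are the $d$-dimensional Young diagrams and their reflections through a point. The intersection of a diagram with a box is again a diagram.

**Assumption 2** (Local scaling law). The family $\rho$ is given on the $3$-windows of $\Lambda$. There is a local functional $F$ with $S(\rho_A)=F(A)$ for every diagram $A$ in a $3$-window.

Nothing is required of regions with holes or with several components. The assumption follows from two equations per window.

**Proposition 2.** *Let $\Lambda=\mathbb Z^d$. For a box $W$ with all sides $3$ and $x\in W$, put $Q_x^\pm=W\cap(x\pm\{0,1\}^d)$. Assumption 2 holds with $F=\mathsf K$ if, for every such $W$ and both signs,*
$$S(\rho_W)=\sum_{x\in W}\big[S(\rho_{Q_x^\pm})-S(\rho_{Q_x^\pm\setminus x})\big]. \tag{7}$$

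*Proof.* For a cell $Q$ with greatest element $x$, let $c(Q)=S(\rho_Q)-S(\rho_{Q\setminus x})$ and $c'(Q)=\mathsf K(Q)-\mathsf K(Q\setminus x)$.

A lower diagram $A$ in a $3$-window is downward closed in some $W$ as above. List the sites of $W$ in an order extending the coordinatewise order, with $A$ first. By strong subadditivity, the entropy of $x$ conditioned on its predecessors is at most $c(Q_x^-)$. By (7), all these inequalities are equalities. Hence
$$S(\rho_A)=\sum_{x\in A}c(Q_x^-),\qquad\text{while}\qquad \mathsf K(A)=\sum_{x\in A}c'(Q_x^-).$$
The left sides coincide when $A$ is a cell. Induction on the dimension of the cell gives $c=c'$, so they coincide for all $A$. Upper diagrams are symmetric. ∎

For $d=2$, Kim's first two equations make both sums in (7) equal to $\mathsf K(W)$, and his third then gives (7). The next theorem thus contains the existence theorems of [8, 9].

### 4.2. Proof of the extension theorem

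**Theorem 2** (Extension in every dimension). *Under Assumption 2, there is a state $\tau$ on $\Lambda$ that agrees with $\rho$ and satisfies $S(\tau_A)=F(A)$ for all diagrams $A\subseteq\Lambda$. For each box $B\subseteq\Lambda$, the state $\tau_B$ is the unique state of maximum entropy on $B$ that agrees with $\rho$, and $S(\tau_B)=\mathsf K(B)$.*

*Proof.* As in [8], we merge in one direction at a time. Let $\mathcal B_j$ be the set of boxes in $\Lambda$ whose sides in directions $j+1,\dots,d$ are at most $3$.

**Statement.** There is a consistent family $(\tau_B)_{B\in\mathcal B_j}$ extending $\rho$, whose entropy equals $F$ on every diagram contained in a box of $\mathcal B_j$.

**Base case.** For $j=0$ this is Assumption 2.

**Induction.** Assume the statement for $j-1$, and let $B\in\mathcal B_j$. Index the slices of $B$ in direction $j$ by $1,\dots,n$, and write $A_i$ for the $i$-th slice of a set $A\subseteq B$. Three consecutive slices of $B$ form a box of $\mathcal B_{j-1}$. By (4), every diagram $A\subseteq B$ satisfies
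$$I(A_{i-1}:A_{i+1}|A_i)=0. \tag{8}$$
Taking $A=B$, Lemma 2 gives a Markov chain $\tau_B$ with the prescribed marginals on triples of slices. If $n\le3$, it is the state already defined.

Call $A\subseteq B$ *good* if the marginal of $\tau_B$ on $A$ is a Markov chain of the slices $A_i$. Suppose that a box $B'$ is good, and that $A$ is downward closed in $B'$. The sets
$$G^k=B'_1\cdots B'_k\,A_{k+1}\cdots A_n,\qquad 0\le k\le n,$$
are lower diagrams. Passing from $G^k$ to $G^{k-1}$ discards part of the $k$-th slice. By (8) for $G^{k-1}$ and Lemma 2, this preserves goodness. Since $G^n=B'$, the set $G^0=A$ is good. The same holds for upward closed sets, by running through the slices in the opposite order.

Every sub-box of $B$ is upward closed in a box that is downward closed in $B$. So all sub-boxes are good, and hence all diagrams in $B$ are good.

For a sub-box $B'$, the marginal of $\tau_B$ and the state $\tau_{B'}$ are thus Markov chains with the same pair marginals, so they coincide. For a diagram $A$, equality in (5) and the identity (4) give
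$$S(\tau_A)=F(A_1)+\sum_{i<n}\big[F(A_iA_{i+1})-F(A_i)\big]=F(A).$$
This completes the induction, and $j=d$ gives $\tau$. By Section 2.3, $F(B)=\mathsf K(B)$.

For maximality we use the Markov entropy decomposition of [16]. Let $P_x$ be the set of lexicographic predecessors of $x$ in $B$, and let $N_x$ be the set of sites of $B$ within distance $1$ of $x$. Both $P_x\cap N_x$ and $x\cup(P_x\cap N_x)$ are diagrams in a $3$-window. If $\omega$ agrees with $\rho$, strong subadditivity and (4) give
$$S(\omega_B)\le\sum_{x\in B}\big[F(x\cup(P_x\cap N_x))-F(P_x\cap N_x)\big]=\sum_{x\in B}\big[F(x\cup P_x)-F(P_x)\big]=F(B).$$
Uniqueness follows from strict concavity. ∎

### 4.3. Some observations

**Entropy density.** If $\Lambda=\mathbb Z^d$ and $\rho$ is translation invariant, so is $\tau$, by uniqueness. Let $Q_E$ be a cell with side $2$ exactly in the directions of $E$. Counting cells in $\mathsf K(B)$ shows that the largest entropy density compatible with $\rho$ is
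$$\sum_{E\subseteq\{1,\dots,d\}}(-1)^{d-|E|}S(\rho_{Q_E}).$$

**An additive decomposition of the state.** Suppose that $I(X:Z|Y)=0$ and that $\tau_{XY}$ and $\tau_{YZ}$ are invertible. Then $\tau_{XYZ}$ is invertible by the Petz recovery formula [3], and $\log\tau_{XYZ}=\log\tau_{XY}+\log\tau_{YZ}-\log\tau_Y$ by [18]. Each $\tau_B$ is a Markov chain in every direction, by (4). If the cell marginals are invertible, applying this identity in each direction gives
$$\log\tau_B=\sum_{Q\subseteq B}\ \sum_{Q'\subseteq Q}(-1)^{\dim Q-\dim Q'}\log\rho_{Q'}.$$
This has the form of Hoeffding's decomposition [4], here for dependent and noncommuting variables. It exhibits $\tau_B$ as the Gibbs state of an explicit finite-range Hamiltonian.

**Side three is necessary.** On a chain of qubits, assign a singlet to each pair of neighbours. This family is consistent on $2$-windows, and its entropy is a local functional. It has no extension, since a pair in a pure state is uncorrelated with any third site.

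## 5. The approximate scaling law

### 5.1. Staircases

We define *staircases* recursively. In $\mathbb Z^0$ they are the empty set and the point. In $\mathbb Z^m$ they are the sets $(J\times B)\cup(J'\times A)$, where $J,J'$ are consecutive, possibly empty intervals, and $A,B$ are staircases in $\mathbb Z^{m-1}$, one containing the other. Boxes are staircases, and the intersection of a staircase with a box is a staircase. The cells of a nonempty staircase form a contractible complex.

**Assumption 3** (Approximate local scaling law). The set $\Lambda$ is a box, and $\rho$ is given on its $w$-windows, with $w\ge5$. There are a local functional $F$ and $\varepsilon\in(0,1]$ such that $|S(\rho_A)-F(A)|\le\varepsilon$ for every staircase $A$ in a $w$-window.

### 5.2. Proof of the stability theorem

**Theorem 3** (Stability). *Suppose that Assumption 3 holds, and put $\kappa=\varepsilon^{1/(2d+2)}$.*

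1. *There is a state $\tau$ on $\Lambda$ with $\|\tau_W-\rho_W\|\le4\cdot5^d|\Lambda|\sqrt\varepsilon$ for all $w$-windows $W$.*
2. *There is a state $\tau$ on $\Lambda$ with $\|\tau_W-\rho_W\|\le20dw\kappa$ for all $w$-windows $W$. If all sites have dimension at most $D$, where $D\ge2$, this state also satisfies*
$$S(\tau)\ge\mathsf K(\Lambda)-14d\,8^d|\Lambda|\,\kappa\log(D/\kappa).$$

The Gibbs variational principle turns the second part into an upper bound computed from local data.

**Corollary 1** (Free energy). *Let $H=\sum_WH_W$, with each $H_W$ Hermitian and supported on a $w$-window $W$. For every $\beta>0$ and every $\rho$ as in Theorem 3,*
$$-\frac1\beta\log\operatorname{tr}e^{-\beta H}\le\sum_W\operatorname{tr}(H_W\rho_W)-\frac{\mathsf K(\Lambda)}\beta+20dw\kappa\sum_W\|H_W\|_\infty+\frac{14d\,8^d}{\beta}|\Lambda|\,\kappa\log\frac D\kappa.$$

As in [7], the state is built from universal recovery channels. The proof rests on a property that is preserved when the dimension is lowered by one. Call a staircase in a $w$-window a *patch*.

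**Definition 1.** An *$\eta$-system* on a box $\Lambda$ consists of a state $\sigma_A$ for each patch, and a channel $\mathcal R_{A\to B}$ for each pair of patches one of which contains the other. If $B\subseteq A$, this channel is the partial trace. We require
$$\mathcal R_{A\cap V\to B\cap V}\,\sigma_A\approx_\eta\sigma_B \tag{9}$$
for every box $V\subseteq\Lambda$ containing all sites of $\Lambda$ within distance $1$ of the symmetric difference $A\triangle B$.

**Lemma 4.** *Under Assumption 3, the states $\rho_A$ and their recovery channels form a $4\sqrt\varepsilon$-system.*

*Proof.* For $B\subseteq A$, (9) is exact. For $A\subsetneq B$, put $X=B\setminus A$, $Y=A\cap V$ and $Z=A\setminus V$. Then $Y$, $XY$, $YZ$ and $XYZ$ are patches, and $\operatorname{dist}(X,Z)\ge2$. By (4), $I(X:Z|Y)\le4\varepsilon$, and Lemma 1 applies. ∎

**Lemma 5.** *Let $\sigma$ be an $\eta$-system on $[1,n]\times\Lambda'$. Regard each line $[1,n]\times\{y\}$ as a single site $y$. There is a $5n\eta$-system $\hat\sigma$ on $\Lambda'$ with the following properties for each patch $A$ of $\Lambda'$.*

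1. *For each interval $J\subseteq[1,n]$ with $|J|\le w$, the marginal of $\hat\sigma_A$ on $J\times A$ is within $4n\eta$ of $\sigma_{J\times A}$.*
2. *Let $\nu$ bound the entropy difference of any two states within $4n\eta$ of each other on one or two consecutive slices of $[1,n]\times A$. Then $S(\hat\sigma_A)$ is within $2n\nu$ of*
$$S(\sigma_{\{1\}\times A})+\sum_{i<n}\big[S(\sigma_{[i,i+1]\times A})-S(\sigma_{\{i\}\times A})\big].$$

*Proof.* For $n=1$ there is nothing to prove, so let $n\ge2$.

**Growing a state from a core.** For patches $A,B$ of $\Lambda'$, one containing the other, put
$$G^k=([1,k]\times B)\cup([k+1,n]\times A),\qquad 0\le k\le n.$$
Let $G$ be one of these sets, and write $G_J=G\cap(J\times\Lambda')$. This is a patch when $|J|\le w$. Define
$$r_i=\mathcal R_{G_{\{i\}}\to G_{[i,i+1]}},\qquad l_i=\mathcal R_{G_{\{i\}}\to G_{[i-1,i]}}.$$
A *core* is an interval $J=[a,b]$ with $2\le|J|\le w$. For $J\subseteq L=[a',b']\subseteq[1,n]$, define a state on $G_L$ by
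$$\Gamma_L(G,J)=(l_{a'+1}\cdots l_a)(r_{b'-1}\cdots r_b)\,\sigma_{G_J}.$$
The two bracketed channels commute, since $a<b$. We omit $L$ when $L=[1,n]$. Condition (9) gives two moves, each with error at most $\eta$.

- **(M1)** The core can be lengthened or shortened by one slice. For instance, $r_b\sigma_{G_{[a,b]}}\approx_\eta\sigma_{G_{[a,b+1]}}$, by taking $V=[b,n]\times\Lambda'$.
- **(M2)** If $i$ is a common endpoint of $J$ and $L$, and $|J|\ge3$, tracing out slice $i$ gives $\Gamma_{L\setminus i}(G,J\setminus i)$. Indeed, this trace commutes with the growth at the other end.

Any core can be moved to $[1,2]$ by at most $2n-4$ moves (M1).

**The new system.** With $G=[1,n]\times A$, set
$$\hat\sigma_A=r_{n-1}\cdots r_1\sigma_{\{1\}\times A}\approx_\eta\Gamma(G,[1,2]).$$
With $N_k=[k-1,k+1]\cap[1,n]$, let $\hat{\mathcal R}_{A\to B}$ apply the channels $\mathcal R_{G^{k-1}_{N_k}\to G^k_{N_k}}$ for $k=1,\dots,n$, in this order. If $B\subseteq A$, this is the partial trace.

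We check (9) for $A,B$ and an admissible box $V\subseteq\Lambda'$. By definition, $\hat{\mathcal R}_{A\cap V\to B\cap V}=t_n\cdots t_1$, where
$$t_k=\mathcal R_{G^{k-1}\cap(N_k\times V)\to G^k\cap(N_k\times V)}.$$
Let $J_k=[k-2,k+2]\cap[1,n]$. Condition (9), with the box $N_k\times V$, gives $t_k\sigma_{G^{k-1}_{J_k}}\approx_\eta\sigma_{G^k_{J_k}}$. The channels that grow the core $J_k$ are the same for $G^{k-1}$ and $G^k$, and they do not involve the slices in $N_k$. They commute with $t_k$, so
$$t_k\Gamma(G^{k-1},J_k)\approx_\eta\Gamma(G^k,J_k).$$

Passing from $\hat\sigma_A$ to $\Gamma(G^0,J_1)$ costs at most $2\eta$. Each $t_k$ costs $\eta$, and each passage from $J_k$ to $J_{k+1}$, through their intersection, costs at most $2\eta$. Passing from $\Gamma(G^n,J_n)$ to $\hat\sigma_B$ costs at most $(2n-3)\eta$. The total is at most $(5n-3)\eta$.

**Marginals.** Let $G=[1,n]\times A$, and let $J=[a,b]$ be a core. Start from $\Gamma(G,[1,2])$. Alternating (M1) and (M2) removes the first $a-1$ slices in $2(a-1)$ moves. Moving the core to $[n-1,n]$ takes $2(n-1-a)$ moves. Removing the last $n-b$ slices takes $2(n-b)$ moves, and lengthening the core to $J$ takes $b-a-1$. We arrive at $\Gamma_J(G,J)=\sigma_{J\times A}$ after at most $4n-8$ moves. The initial comparison with $\hat\sigma_A$ adds $\eta$, as does a further trace to a single slice. This proves the first property.

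**Entropy.** The upper bound follows from (5) and the first property. For the lower bound, let $\xi_i=r_{i-1}\cdots r_1\sigma_{\{1\}\times A}$, and let $\mu_i$ be its marginal on slice $i$. Induction using (9) gives
$$\mu_i\approx_{2(i-1)\eta}\sigma_{\{i\}\times A},\qquad r_i\mu_i\approx_{(2i-1)\eta}\sigma_{[i,i+1]\times A}.$$
Applying $r_i$ does not increase the mutual information with the slices before $i$. This says that
$$S(\xi_{i+1})-S(\xi_i)\ge S(r_i\mu_i)-S(\mu_i).$$
Summing over $i<n$ proves the second property. ∎

*Proof of Theorem 3.* Let $n_1,\dots,n_d$ be the sides of $\Lambda$, and put $\eta_0=4\sqrt\varepsilon$. Start from Lemma 4 and apply Lemma 5 $d$ times. Step $j$ gives an $\eta_j$-system $\sigma^{(j)}$, with $\eta_j=5^jn_1\cdots n_j\eta_0$. After step $d$ a single site remains, and its state is a state on $\Lambda$. Its marginal on any $w$-window has error at most
$$\sum_{j=1}^d4n_j\eta_{j-1}\le5^d|\Lambda|\eta_0. \tag{10}$$
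This proves the first part.

For the second part, put $\lambda=\kappa\log(D/\kappa)$. There are at most $2^d|\Lambda|$ cells, and $|g(Q)|\le\sum_{Q'\subseteq Q}|Q'|\log D\le4^d\log D$. If $\kappa>1/10$, any state therefore satisfies both bounds. Otherwise let $\ell=\lfloor1/(5\kappa)\rfloor$, so that $\ell\ge1/(10\kappa)$.

Apply the construction above to a box $B\subseteq\Lambda$ with sides $n_1,\dots,n_d\le\ell$, and call the result $\tau^B$. The error (10) is at most $4(5\ell)^d\kappa^{d+1}\le4\kappa$. By (3), states on $M$ original sites that are within $4\kappa$ of each other have entropies within $4M\lambda$.

Let $\theta_j$ be the largest value of $|S(\sigma_Q^{(j)})-\mathsf K(\tilde Q)|$ over the cells $Q$ remaining after step $j$, where $\tilde Q$ is the box of original sites that $Q$ represents. Then $\theta_0=0$. Since $\mathsf K$ satisfies (4), the second property in Lemma 5 gives
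$$\theta_j\le2n_j\theta_{j-1}+2n_j\cdot4\cdot2^dn_1\cdots n_{j-1}\lambda.$$
Dividing by $n_1\cdots n_j$ and iterating, we obtain
$$|S(\tau^B)-\mathsf K(B)|=\theta_d\le2^{2d+3}|B|\lambda.$$

Now partition $\Lambda$ into boxes by a grid of spacing $\ell$, and take the tensor product of the states $\tau^B$. Let $\tau$ be the average over the $\ell^d$ shifts of the grid. A given $w$-window is cut by a fraction at most $d(w-1)/\ell$ of the shifts. Hence
$$\|\tau_W-\rho_W\|\le4\kappa+20d(w-1)\kappa\le20dw\kappa.$$
For each shift, $\mathsf K(\Lambda)-\sum_B\mathsf K(B)$ is the sum of $g(Q)$ over the cells that are cut. Each cell is cut by a fraction at most $10d\kappa$ of the shifts. By concavity,
$$S(\tau)\ge\mathsf K(\Lambda)-\big(2^{2d+3}+10d\,8^d\big)|\Lambda|\lambda\ge\mathsf K(\Lambda)-14d\,8^d|\Lambda|\lambda.\qquad∎$$

## 6. A counterexample with Bernoulli variables

Assumption 1 cannot be replaced by Kim's three equations in Theorem 1, even for classical states.

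**Proposition 3.** *There is a consistent translation invariant family on the $3$-windows of $\mathbb Z^2$ that satisfies Kim's three equations, but such that no state agreeing with it obeys all disk identities.*

*Proof.* Let $u_i,v_j$, for $i,j\in\mathbb Z$, be independent fair bits, and put the bit $u_i+v_j\bmod2$ at site $(i,j)$. In units of $\log2$, an $a\times b$ box has entropy $a+b-1$, and any three sites of a $2\times2$ box have entropy $3$. Kim's equations read $3=2+2-1$, twice, and $5=4\cdot3-4\cdot2+1$. They all hold.

Take
$$X=\{(0,1)\},\qquad Y=\{(0,0),(1,0),(2,0)\},\qquad Z=\{(2,1)\}.$$
The six regions in the corresponding disk identity are disks, and $X$ is not adjacent to $Z$. The only linear relation among these five bits is that the bits at $(0,0),(0,1),(2,0),(2,1)$ sum to zero. Therefore
$$I(X:Z|Y)=(4+4-3-4)\log2=\log2.$$
These sites lie in one $3$-window, so every state agreeing with the family has this value. ∎

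## 7. Discussion and future work

Theorem 1 and Proposition 3 decide both forms of the planar conjecture. For $d\ge3$, Theorem 2 gives existence, the maximum entropy and the scaling law on all diagrams. It does not give the law on every topological ball. The argument of Section 3 would need a substitute for Lemma 3, whose proof uses planarity.

We do not know the best exponent in Theorem 3, nor whether it must depend on $d$. The factor $|\Lambda|$ in its first part is what leads to $1/(2d+2)$ in the second.

Finally, Corollary 1 bounds the free energy from above using finitely many local constraints, while [16] bounds it from below. Our constraints are not convex, and finding good families that satisfy them is an algorithmic problem that we have not addressed.
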